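\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Order Banach-Saks properties of Orlicz spaces]{A short proof of the characterization of the order Banach-Saks properties in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tantrawan, Leung and Gao proved that three order-type Banach-Saks properties coincide in every Orlicz space $L^\varphi[0,1]$, and that they are equivalent to a condition on the Orlicz heart called property $(H)$. We give a short and elementary proof of this theorem. The proof also shows that these properties hold exactly when the conjugate of $\varphi$ satisfies the $\Delta_2$-condition. This answers a question of those authors and one of Delbaen and Owari.
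\end{abstract}

\maketitle

\section{Introduction}

The Ces\`aro sequence of a sequence $\{f_n\}$ is the sequence of its means $\frac1m(f_1+\dots+f_m)$, $m\geq1$. Banach and Saks \cite{BS} showed that a bounded sequence in $L^p$, $1<p<\infty$, has a subsequence with a norm convergent Ces\`aro sequence. Koml\'os \cite{Ko} obtained a.e.-convergence for bounded sequences in $L^1$. Problems on risk measures led Delbaen and Owari \cite{DO} to ask for dominated a.e.-convergence, that is, order convergence, in Orlicz spaces. Tantrawan, Leung and Gao \cite{TLG} then studied the following properties.

\begin{definition}[\cite{TLG}]
Let $X$ be a Banach function space with associate space $X'$. Call a sequence in $X$ \emph{good} if one of its subsequences has a Ces\`aro sequence that order converges in $X$. Then $X$ has
\begin{enumerate}[$(1)$]
\item $oBSP$ if all norm bounded sequences are good;
\item $X'$-$oBSP$ if all norm bounded $\sigma(X,X')$-null sequences are good;
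\item $w$-$oBSP$ if all weakly null sequences are good.
\end{enumerate}
\end{definition}

Their main theorem on Orlicz spaces \cite[Theorem 3.1]{TLG} says that for $X=L^\varphi$ these three properties are equivalent to each other and to a fourth, property $(H)$. Its proof, the only earlier one known to us, has three parts. The first is a splitting argument with special modulars, which relies on Koml\'os' theorem. The second is a weak$^*$ compactness argument. The third is the recursive construction of a counterexample when the conjugate function $\psi$ fails the $\Delta_2$-condition.

We replace this by one cycle of implications through a growth condition on $\varphi$. Two implications are not immediate. The growth condition gives $oBSP$, because a scalar inequality reduces the problem to $L^p$. Property $(H)$ gives the growth condition, because it yields a maximal inequality that can be tested on an indicator function. No result of \cite{TLG} is used, and neither is Koml\'os' theorem or any martingale inequality.

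The paper is arranged as follows. Section 2 treats $L^p$. Section 3 proves the theorem, with the growth condition as an additional equivalent statement (Theorem \ref{main}). Section 4 records the hereditary version, which the proof gives at no extra cost. We do not consider the results of \cite{TLG} on more general function spaces.

\subsection{Definitions and standard facts}
Functions are defined on $[0,1]$, and $|A|$ is the Lebesgue measure of $A$. A sequence $\{f_n\}$ is \emph{dominated} in $X$ if $\sup_n|f_n|\in X$. It \emph{order converges} in $X$ if it is dominated in $X$ and converges a.e.

Throughout, $\varphi:[0,\infty)\to[0,\infty)$ is convex and nondecreasing, with $\varphi(0)=0$ and $\varphi(t)/t\to\infty$ as $t\to\infty$. Its conjugate is $\psi(s)=\sup_{t\geq0}(st-\varphi(t))$. Equivalently, $\varphi$ and $\psi$ are both Orlicz functions, which is the setting of \cite[Theorem 3.1]{TLG}. A measurable $f$ belongs to the Orlicz space $L^\varphi$ if $\int\varphi(|f|/\lambda)<\infty$ for some $\lambda>0$, and to the Orlicz heart $H^\varphi$ if this holds for all $\lambda>0$. The Luxemburg norm is determined by
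\[
\|f\|_\varphi\leq1\iff\int\varphi(|f|)\leq1 .
\]
We use these textbook facts (see \cite[Chapters III and IV]{RR}): $L^\varphi$ embeds continuously in $L^1$; $H^\varphi$ is the closure of $L^\infty$ in $L^\varphi$; and $(H^\varphi)^*=(L^\varphi)'=L^\psi\subseteq L^1$.

The function $\varphi$ has the \emph{$\nabla_2$-condition} if there are $L>1$ and $t_0>0$ such that
\begin{equation}\label{nabla}
\varphi(Lt)\geq2L\varphi(t)\qquad\text{for all }t\geq t_0.
\end{equation}
By \cite[Theorem 4.2]{KR}, this holds if and only if $\psi$ has the \emph{$\Delta_2$-condition}, that is, $\limsup_{s\to\infty}\psi(2s)/\psi(s)<\infty$. Our proofs work with \eqref{nabla} only.

\section{Order Banach-Saks properties -- the case of $L^p$}

The lemma below is known; it follows from \cite[Proposition 3.3 and Theorem 4.7]{TLG}, where martingale inequalities and Ramsey theory are used. We prove it directly by combining two classical devices. One is the original estimate of Banach and Saks \cite{BS}. The other is the comparison of means of nonnegative terms with a sparse sequence of them, as in Etemadi's proof of the strong law \cite{Et}.

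\begin{lemma}\label{Lp}
Let $1<p\leq2$. Every norm bounded sequence $\{f_n\}$ in $L^p$ has a subsequence such that the Ces\`aro sequences of all further subsequences order converge in $L^p$ to a common limit.
\end{lemma}

\begin{proof}
The conclusion passes to subsequences, so we can treat positive and negative parts in turn and assume that $f_n\geq0$. After passing to a subsequence and rescaling, we may also assume that $g_n:=f_n-f$ is weakly null for some $f\in L^p$, and that $\|g_n\|_p\leq1$.

The function $J(a)=|a|^{p-1}\operatorname{sgn}a$ satisfies $|J(a)-J(b)|\leq2|a-b|^{p-1}$. Hence, for real $a$ and $b$,
\begin{equation}\label{taylor}
|a+b|^p=|a|^p+p\int_0^1J(a+sb)\,b\,\mathrm{d}s\leq|a|^p+pJ(a)b+2|b|^p.
\end{equation}
For a finite set $F$ of indices put $G_F=\sum_{k\in F}g_k$, and note that $J(G_F)\in(L^p)^*$. Since $\{g_n\}$ is weakly null, we can choose a subsequence term by term so that, after relabelling,
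\[
p\int J(G_F)\,g_n\leq1\qquad\text{for all }n\text{ and all }F\subseteq\{1,\dots,n-1\}.
\]
For such $n$ and $F$, \eqref{taylor} gives $\|G_F+g_n\|_p^p\leq\|G_F\|_p^p+3$. By induction, $\|G_F\|_p^p\leq3m$ whenever $F$ has $m$ elements.

Let $\{\sigma_m\}$ be the Ces\`aro sequence of any further subsequence of $\{f_n\}$. Then $\|\sigma_m-f\|_p\leq3m^{-(1-1/p)}$. Fix an integer $r$ with $r(1-1/p)>1$ and put $m_j=j^r$. Then $\sum_j|\sigma_{m_j}-f|\in L^p$, so $\{\sigma_{m_j}\}$ order converges to $f$. Since $f_n\geq0$,
\[
\frac{m_j}{m_{j+1}}\,\sigma_{m_j}\leq\sigma_m\leq\frac{m_{j+1}}{m_j}\,\sigma_{m_{j+1}}\qquad\text{for }m_j\leq m\leq m_{j+1}.
\]
As $m_{j+1}/m_j\to1$, the whole sequence $\{\sigma_m\}$ order converges to $f$.
\end{proof}

\section{Characterization in Orlicz spaces}

Following \cite{TLG}, we say that $\varphi$ has \emph{property $(H)$} if from each weakly null sequence in $H^\varphi$ one can extract a subsequence with Ces\`aro sequence dominated in $L^\varphi$. The equivalence of $(1)$--$(4)$ below is \cite[Theorem 3.1]{TLG}. That they imply $(5)$ is also in \cite{TLG}, while the converse was left open there.

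\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}[$(1)$]
\item $L^\varphi$ has $oBSP$.
\item $L^\varphi$ has $L^\psi$-$oBSP$.
\item $L^\varphi$ has $w$-$oBSP$.
\item $\varphi$ has property $(H)$.
\item $\varphi$ has the $\nabla_2$-condition; equivalently, $\psi$ has the $\Delta_2$-condition.
\end{enumerate}
\end{theorem}

We begin with $(5)\implies(1)$. The idea is that $\varphi^{1/p}$ is nearly convex for some $p>1$, so that a form of Jensen's inequality applies to it. This device is familiar from the theory of the Hardy-Littlewood maximal operator in Orlicz spaces; see \cite[Chapter 1]{KK}.

\begin{proposition}\label{suff}
Suppose that $\varphi$ has the $\nabla_2$-condition. Then every norm bounded sequence $\{f_n\}$ in $L^\varphi$ has a subsequence such that the Ces\`aro sequences of all further subsequences order converge in $L^\varphi$ to a common limit.
\end{proposition}

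\begin{proof}
Take $L$ and $t_0$ as in \eqref{nabla}, with $t_0$ so large that $\varphi(t_0)>0$. Choose $1<p\leq2$ with $L^p\leq2L$, and put $\theta=\varphi^{1/p}$. Then $\theta(Lt)\geq L\theta(t)$ for $t\geq t_0$. If $s\geq t\geq t_0$, choose an integer $j\geq0$ with $L^jt\leq s<L^{j+1}t$. Then $\theta(s)\geq L^j\theta(t)\geq\frac{s}{Lt}\theta(t)$. Consequently,
\begin{equation}\label{key}
s\leq t+\frac{Lt}{\theta(t)}\,\theta(s)\qquad\text{for all }s\geq0\text{ and }t\geq t_0.
\end{equation}

Assume that $\|f_n\|_\varphi\leq1$. Then $u_n:=\theta(|f_n|)$ satisfies $\|u_n\|_p\leq1$, and \eqref{key} with $t=t_0$ shows that $\{f_n\}$ is bounded in $L^p$ as well. Pass to a subsequence by applying Lemma \ref{Lp} first to $\{f_n\}$ and then to $\{u_n\}$.

Now take any further subsequence. Its Ces\`aro sequence $\{\sigma_m\}$ converges a.e.\ to a limit that does not depend on this choice. The corresponding means of $\{u_n\}$ are bounded by some $U\in L^p$. It remains to show that $S:=\sup_m|\sigma_m|$ lies in $L^\varphi$. Averaging \eqref{key} over the values $s=|f_n(x)|$ gives, for almost every $x$,
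\[
S(x)\leq t+\frac{Lt}{\theta(t)}\,U(x)\qquad\text{for all }t\geq t_0.
\]
In particular, $S$ is finite a.e. Where $S(x)\geq2t_0$, the choice $t=S(x)/2$ yields $\theta(S(x)/2)\leq LU(x)$. Therefore
\[
\varphi(S/2)\leq\varphi(t_0)+(LU)^p\quad\text{a.e.}
\]
The right side is integrable, so $S\in L^\varphi$.
\end{proof}

We turn to $(4)\implies(5)$. As in \cite[Proposition 3.2]{TLG}, we use independent copies of one function and bound each mean from below by a single term. This goes back at least to Burkholder's work on the integrability of maximal averages \cite{Bu}. A uniform boundedness argument takes the place of the construction in \cite{TLG}.

\begin{proposition}\label{nec}
If $\varphi$ has property $(H)$, then it has the $\nabla_2$-condition.
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent random variables on $[0,1]$, each uniformly distributed on $[0,1]$. For $0\leq f\in H^\varphi$ put
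\[
Mf=\sup_n\frac{f\circ\xi_n}{n}.
\]

\emph{Step 1: $Mf\in L^\varphi$.} The sequence $g_n=f\circ\xi_n-\int f$ is weakly null in $H^\varphi$. Indeed, the linear maps $f\mapsto g_n$ are uniformly bounded on $H^\varphi$, so it is enough to check this for $f\in L^\infty$. In that case $\{g_n\}$ is orthogonal and uniformly bounded. Hence $\int g_ng\to0$ for all $g\in L^2$, and so for all $g\in L^1\supseteq(H^\varphi)^*$.

By $(H)$, some subsequence $\{g_{n_k}\}$ has a Ces\`aro sequence dominated in $L^\varphi$. Since
\[
0\leq\frac{f\circ\xi_{n_m}}{m}\leq\frac1m\sum_{k=1}^mg_{n_k}+\int f,
\]
the function $\sup_m(f\circ\xi_{n_m})/m$ lies in $L^\varphi$. It has the same distribution as $Mf$.

\emph{Step 2: there is $C\geq1$ such that $\|Mf\|_\varphi\leq C$ whenever $0\leq f\in H^\varphi$ and $\|f\|_\varphi\leq1$.} Otherwise there are $0\leq h_j\in H^\varphi$ with $\|h_j\|_\varphi\leq1$ and $\|Mh_j\|_\varphi\geq4^j$. Then $h=\sum_j2^{-j}h_j\in H^\varphi$ and $Mh\geq2^{-j}Mh_j$ for every $j$, which contradicts $Mh\in L^\varphi$.

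\emph{Step 3: testing on an indicator.} Fix $N$ with $\sum_{n=1}^N\frac1n\geq4C$ and put $L=CN>1$. Let $t$ be so large that $a:=1/\varphi(Lt)\leq\frac1{2N}$. The function $f=Lt\,\mathbf{1}_{[0,a]}$ satisfies $\|f\|_\varphi\leq1$. The sets
\[
E_n=\{\xi_1>a,\dots,\xi_{n-1}>a,\ \xi_n\leq a\},\qquad1\leq n\leq N,
\]
are disjoint, and $|E_n|=a(1-a)^{n-1}\geq a/2$. On $E_n$ we have $Mf/C\geq Nt/n$, and $\varphi(Nt/n)\geq\frac Nn\varphi(t)$ by convexity. Thus, by Step 2,
\[
1\geq\int\varphi\Big(\frac{Mf}{C}\Big)\geq\frac a2\sum_{n=1}^N\frac Nn\,\varphi(t)\geq2aCN\varphi(t)=\frac{2L\varphi(t)}{\varphi(Lt)}.
\]
This holds for all large $t$, which is \eqref{nabla}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1)\implies(2)\implies(3)\implies(4)$ follow from the definitions. For the last two, note that a weakly null sequence in $L^\varphi$ is norm bounded and $\sigma(L^\varphi,L^\psi)$-null, and that a weakly null sequence in $H^\varphi$ is weakly null in $L^\varphi$. Proposition \ref{nec} gives $(4)\implies(5)$, and Proposition \ref{suff} gives $(5)\implies(1)$.
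\end{proof}

\begin{remark}
After \cite[Corollary 3.4]{TLG} it is asked whether $(H)$ can be strictly stronger than the $\Delta_2$-condition for $\psi$, and whether it can be strictly weaker than the $\Delta_2$-condition for both $\varphi$ and $\psi$. By Theorem \ref{main}, the first answer is no. The second is yes: $\varphi(t)=e^t-1$ satisfies \eqref{nabla} with $L=2$ but fails the $\Delta_2$-condition.
\end{remark}

\section{Hereditary properties}

The hereditary version of each of the three properties asks for a subsequence such that the Ces\`aro sequences of all further subsequences order converge to a common limit. In \cite[Theorems 4.7 and 4.8]{TLG}, the hereditary versions are obtained from the Galvin-Prikry theorem, for large classes of Banach function spaces. For Orlicz spaces that theorem is not needed.

\begin{corollary}
For $L^\varphi$, the hereditary versions of $oBSP$, $L^\psi$-$oBSP$ and $w$-$oBSP$ are each equivalent to the conditions of Theorem \ref{main}.
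\end{corollary}

\begin{proof}
Each of them implies $(3)$, and each follows from $(5)$ by Proposition \ref{suff}.
\end{proof}

\begin{remark}
Assuming that $\psi$ has the $\Delta_2$-condition, Delbaen and Owari \cite[Theorem 3.6]{DO} proved the conclusion of Proposition \ref{suff} for bounded sequences that converge in probability. They asked whether convergence in probability can be omitted. It can, because the proofs of Lemma \ref{Lp} and Proposition \ref{suff} hold without change on any probability space.
\end{remark}

\end{document}
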